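# Disconnected phases of global minimizers: double bubbles and the Allen–Cahn energy on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** When all surface tensions are equal, each phase of a least-energy configuration is generally expected to be connected. We show that this fails already for three phases in a flat homogeneous space. For every large $n$ there are two volumes for which every least-area double bubble in the cubic flat $n$-torus has a bubble with at least $n$ connected components. Moreover, the least area is not a concave function of the volumes. The same holds in the cube. As a consequence, global minimizers of the mass-constrained Allen–Cahn energy with the symmetric triple-well potential can have a phase with at least $n$ components.

## 1. Introduction

This paper concerns global minimizers $u^\epsilon$ of the Allen–Cahn energy under a mass constraint:

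$$\min\Big\{J^\epsilon_\Omega(u):\int_\Omega u\,dx=\bar m\Big\},\qquad J^\epsilon_\Omega(u)=\int_\Omega\Big(\frac\epsilon2|\nabla u|^2+\frac1\epsilon W(u)\Big)dx. \tag{1.1}$$

Here $\Omega$ is either the flat torus $\mathbb T=\mathbb R^n/(2\mathbb Z)^n$ or the cube $(0,1)^n$. The map $u$ takes values in $\mathbb R^2=\mathbb C$, and

$$W(z)=|z^3-1|^2=\prod_{j=1}^3|z-a_j|^2 .$$

By symmetry the three surface tensions are equal. Following Fusco [7], we call *phases* the sets

$$\Omega_a^{\epsilon,\delta}=\{x\in\Omega:|u^\epsilon(x)-a|\le\delta\},\qquad a\in\{a_1,a_2,a_3\}.$$

Let $\bar m=Va_1+va_2+(|\Omega|-V-v)a_3$. Baldo's $\Gamma$-convergence theorem [2], whose proof applies also to $\mathbb T$, describes the limit $\epsilon\to0$. Along subsequences $u^\epsilon\to a_1\mathbf 1_A+a_2\mathbf 1_X+a_3\mathbf 1_O$ in $L^1$, where the partition $(A,X,O)$ of $\Omega$ solves

$$I(V,v)=\min\{\mathscr E:\ |A|=V,\ |X|=v\},\qquad \mathscr E=\tfrac12\big(P(A)+P(X)+P(O)\big). \tag{1.2}$$

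Here $P$ is the perimeter in $\Omega$. This is the double bubble problem, with bubbles $A$, $X$ and exterior $O$.

A basic question on the structure of minimizers is whether their phases are connected. For Dirichlet data, Fusco [7] gave conditions under which the diffuse interface is connected. He then described planar minimizers under the hypothesis, called $h_3$ there, that the phases are connected too, and he expects this hypothesis to hold in some form. With unequal tensions a phase can gain energy by wetting triple junctions [7, Section 5.1], which gives it a reason to split. With equal tensions there is no such reason. Nevertheless we prove the following.

Let $q_i\in\bar\Omega$ be the point represented by the $i$-th coordinate vector, and let $U_i$ be the ball of radius $1/4$ about $q_i$. The points $q_i$ have mutual distance $\sqrt2$.

**Theorem 1.1.** *There is $n_0$ such that, if $n\ge n_0$ and $\Omega=\mathbb T$ or $\Omega=(0,1)^n$, there are $V,v>0$ with the following properties.*

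1. *Every minimizer of (1.2) satisfies, after an isometry of $\Omega$ and up to null sets,*
$$X\subset U_1\cup\dots\cup U_n,\qquad |X\cap U_i|>0\quad\text{for } i=1,\dots,n.$$
*In particular $X$ has at least $n$ connected components.*
2. *The function $I(V,\cdot)$ is not concave.*

Convergence in $L^1$ does not prevent the pieces of a diffuse phase from being joined by thin filaments. The second theorem excludes this.

**Theorem 1.2.** *Let $n,\Omega,V,v$ be as in Theorem 1.1, and let $\bar m$ be the corresponding mass. There are $\delta_0,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$ and $\epsilon^{1/3}\le\delta\le\delta_0$, the phase $\Omega_{a_2}^{\epsilon,\delta}$ of every minimizer of (1.1) has at least $n$ connected components.*

Three is the least number of phases for which such behavior can be expected. For two phases in a strictly convex domain, Sternberg and Zumbrun [17, 18] derived connectivity from stability alone. Faliagas [5] found stable three-phase partitions with a disconnected phase in planar convex domains, so their argument does not extend. His result does not concern global minimizers.

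For global minimizers in homogeneous Riemannian spaces, the known results point toward connectivity. Heppes conjectured that the chambers of minimizing Euclidean clusters are connected [19, Problem 5]. Hutchings [8] proved that the double bubble profile of $\mathbb R^n$ is concave. He deduced the component bounds behind the proofs of the double bubble conjecture [9, 16]. Milman and Neeman [14] proved connectivity for up to $n$ bubbles in $\mathbb R^n$ and $\mathbb S^n$. The recent preprints [20, 21] treat $n+1$ bubbles.

On flat two-tori, minimizing double bubbles were classified in [4], and their regions are connected. For the cubic three-torus, Carrión Álvarez, Corneli, Walsh and Beheshti conjectured both connectivity and concavity [3, Conjectures 3.2 and 3.7]. Theorem 1.1 shows that both statements are false for the cubic torus in all large dimensions. It also shows that the number of components has no bound independent of the dimension. We know of no earlier example of a least-area cluster with a disconnected chamber in a homogeneous Riemannian manifold.

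Our $n_0$ is very large. The theorems do not decide the conjectures of [3] for $n=3$, Heppes' conjecture in $\mathbb R^n$, or $h_3$ for the planar Dirichlet problem.

The mechanism is a kind of capillary condensation. We take $A$ close to a ball that slightly overlaps its periodic copies. It is joined to them by $n$ necks of small radius $\rho$, located at the points $q_i$. That isoperimetric sets can have necks in high dimension was discovered by Pedrosa and Ritoré [15]; see also [13].

In high dimension, a bubble of radius $\rho$ lying on a single wall costs about $\frac{\sqrt3}2\frac n\rho$ per unit volume. A bubble that replaces a neck costs less than $\frac{17}{20}\frac n\rho$. The saving is available only while the gap around the neck has width of order $\rho/n$, so each neck accepts a limited volume. Since $\frac{17}{20}<\frac{\sqrt3}2$, a phase at pressure $\frac{17}{20}\frac n\rho$ occupies every neck and nothing else.

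The difficulty is that the energies involved are exponentially small compared with $P(A)$. We localize them with a weighted form of the paired calibrations of Lawlor and Morgan [11].

The paper is organized as follows. Section 2 introduces an auxiliary problem at fixed pressure, and Section 3 contains the weighted estimate. Theorems 1.1 and 1.2 are proved in Sections 4 and 5. The Appendix contains the isoperimetric estimates on $\mathbb T$. For standard facts on sets of finite perimeter we refer to [12].

## 2. The auxiliary problem

We identify $\mathbb T$, up to a null set, with $Q=(-1,1)^n$, and we set $Q_t=(-t,t)^n$. We write $\mathcal H$ for $(n-1)$-dimensional measure and $B_s$ for the Euclidean ball of radius $s$ about $0$. Its volume and perimeter are denoted by

$$[s]=\omega_ns^n,\qquad \Phi([s])=n[s]/s .$$

Recall that $\omega_{n-1}/\omega_n$ is of order $\sqrt n$.

We first fix a sufficiently small $\eta>0$ and then take $n$ large. The letter $C$ denotes constants independent of $\eta$ and $n$. We write $x\lesssim y$ if $x\le C(\eta)n^Cy$, and $o(1)$ refers to $n\to\infty$. Set

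$$\rho=\eta^{15},\qquad \Lambda=\eta^{-6},\qquad R=\sqrt{1+\rho^2},\qquad V=[R],\qquad H=\frac{n-1}R,$$
$$\ell=\frac\rho n,\qquad p=\frac{17}{20\,\ell},\qquad \bar v=n^2[\rho],\qquad \vartheta=(6\sqrt\rho)^n .$$

For $x\in Q$ let $r=|x|$, $e_r=x/r$ and $h=r-R$. Let $B=B_R\cap Q$.

We call a set or function on $\mathbb T$ *even* if it is invariant under each reflection $x_i\mapsto-x_i$. Partitions of the cube correspond to even partitions of $\mathbb T$, with volumes and energy multiplied by $2^n$. All the modifications below preserve evenness. We therefore work on $\mathbb T$; the proof for the cube is the same, carried out among even sets.

The following proposition is proved in the Appendix.

**Proposition 2.1.** *There is an absolute constant $c_0>0$ such that, for large $n$:*

1. *$P(G)\ge(1-e^{-c_0n})\Phi(|G|)$ for every $G\subset\mathbb T$ with $|G|\le[2]$.*
2. *If $|A|=V$ and $P(A)\le\Phi(V)+[2\rho]$, then $|A\Delta B|\le[3\sqrt\rho]$ after a translation of $A$. If $A$ is even, the translation vector can be taken in $\{0,1\}^n$.*

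Throughout Sections 2–4, $(A,X,O)$ is an arbitrary minimizer of

$$\mathscr L=\mathscr E-p\min\{|X|,\bar v\}\qquad\text{among partitions with } |A|=V,\ |X|\le[2\rho]. \tag{2.1}$$

Minimizers exist by compactness. We denote by $\Sigma$ the union of the three reduced boundaries, so that $\mathscr E=\mathcal H(\Sigma)$. Primes indicate quantities associated with a competitor.

Choose $R'\ge R$ with $|B_{R'}\cap Q|=V$. This set contains the cone over $\partial B_{R'}\cap Q$, so its perimeter in $\mathbb T$ is at most $nV/R'\le\Phi(V)$. Hence $\mathscr L\le\Phi(V)$ and $P(A)\le\mathscr E\le\Phi(V)+p\bar v$. By Proposition 2.1 we may assume

$$|A\Delta B|\le[3\sqrt\rho]. \tag{2.2}$$

The next lemma is a volume-fixing argument in the manner of Almgren [1], with an exponentially precise multiplier.

**Lemma 2.2.** *Let $(A',X',O')$ be a partition with $|A'\Delta B|\le[4\sqrt\rho]$ and $|X'|\le\frac12[2\rho]$. Set $\mu=V-|A'|$. Then*

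$$\mathscr L\le\mathscr L'+H\mu+\vartheta|\mu|. \tag{2.3}$$

*Moreover*

$$\mathcal H(\{x\in\partial^*A:\nu_A\cdot e_r\le0\})\lesssim[5\sqrt\rho]. \tag{2.4}$$

*Proof.* 1. We have $|\mu|\lesssim[4\sqrt\rho]$. Thus (2.3) is trivial unless $\mathscr E'\le\Phi(V)+[5\sqrt\rho]$, which we now assume.

Take a cutoff $0\le\zeta\le1$ with $|\nabla\zeta|\lesssim1$, equal to $1$ on $Q_{1-2\rho}\setminus B_{1/2}$ and to $0$ outside $Q_{1-\rho}\setminus B_{1/4}$. The part of $\partial B_R$ outside $Q_{1-2\rho}$ has area $\lesssim[2\sqrt\rho]$. The divergence theorem on $A'$ and on $B$ gives

$$\Big|\int_{\partial^*A'}\zeta\,e_r\cdot\nu_{A'}-\Phi(V)\Big|\lesssim[4\sqrt\rho].$$

Comparing with the upper bound on $\mathscr E'$, we get

$$|\mathscr E'-\Phi(V)|+\mathcal H(\Sigma'\setminus Q_{1-\rho})\lesssim[5\sqrt\rho].$$

For $A'=A$ the same comparison gives (2.4). Also $|A'\setminus Q_{1-\rho}|\lesssim[4\sqrt\rho]$.

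2. Let $\chi$ be smooth, odd and $2$-periodic, with $\chi(s)=s$ for $|s|\le1-\rho$. Deform the competitor by

$$x\mapsto x+t(\chi(x_1),\dots,\chi(x_n)),\qquad |t|\le(5\sqrt\rho)^n .$$

On $Q_{1-\rho}$ this is a dilation. By Step 1, the $t$-derivatives of $|A'|$ and $\mathscr E'$ equal $nV$ and $(n-1)\Phi(V)$, with relative errors $\lesssim(5\sqrt\rho)^n$. The derivative of $|X'|$ is $\lesssim|X'|$ in absolute value. Hence some $t$ in this range restores the volume $V$ and produces a partition admissible in (2.1). Since $(n-1)\Phi(V)/(nV)=H$, we obtain (2.3). ∎

Compare with the two partitions in which all of $X$ is given to $A$ or to $O$. Their average energy is $\mathscr E-\frac12P(X)$, and $\mu\le0$ for both. By (2.3), and then Proposition 2.1(1) together with $|X|\le[2\rho]$,

$$P(X)\le2p\bar v,\qquad |X|\le4\bar v. \tag{2.5}$$

Consequently, whenever $X'\subset X$ and $|A'\Delta B|\le[4\sqrt\rho]$,

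$$\mathscr E\le\mathscr E'+p|X\setminus X'|+H\mu+\vartheta|\mu|. \tag{2.6}$$

**Lemma 2.3.** *Let $f$ be an even $1$-Lipschitz function on $\mathbb T$.*

1. *If $G$ is $A$ or $O$, and $|\{f>0\}\setminus G|\le[\frac72\sqrt\rho]$, then $|\{f>100\sqrt\rho\}\setminus G|=0$.*
2. *If $|X\cap\{f>0\}|\le[\rho/4]$, then $|X\cap\{f>2\rho\}|=0$.*

*Proof.* 1. For $t>0$ let $G_t=\{f>t\}\setminus G$ and $m(t)=|G_t|=[s(t)]$, so that $m'=\Phi(m)s'$. Give $G_t$ to $G$. By (2.6), for almost every $t$,

$$P(G_t)\le2|m'|+p|X\cap G_t|+nm .$$

By (2.5), $p|X\cap G_t|\le0.86\,\Phi(|X\cap G_t|)\le0.86\,\Phi(m)$. Also $nm\le4\sqrt\rho\,\Phi(m)$. Proposition 2.1(1) now yields $s'\le-1/20$ as long as $m>0$.

2. Let instead $G_t=X\cap\{f>t\}$. Give $G_t$ once to $A$ and once to $O$, and average (2.6). This gives $P(G_t)\le3|m'|+2pm$. Since $2pm\le0.43\,\Phi(m)$, we get $s'\le-1/6$ as long as $m>0$. ∎

Let

$$Y=(A\setminus B)\cup(O\cap B)$$

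be the set where $A$ or $O$ lies on the wrong side of the sphere. Lemma 2.3(1), with $f=\pm h$, shows that

$$X\cup Y\subset N:=\{|h|\le100\sqrt\rho\}. \tag{2.7}$$

**Lemma 2.4.** *For almost every $r$ the following hold, with $P_r$ the perimeter in the full sphere $\partial B_r$.*

1. *$P_r(G)\ge(1-2\eta)\ell^{-1}\mathcal H(G)$ for all $G\subset X\cap Q\cap\partial B_r$.*
2. *If $|r-R|\ge\eta^n$, then $P_r(G)\ge\Lambda n\,\mathcal H(G)$ for all $G\subset Y\cap Q\cap\partial B_r$.*

*Proof.* By (2.7) we may assume that $r$ is close to $1$. For $s\le1/10$, a cap of area at most $[s]$ has base radius at most $s$. The spherical isoperimetric inequality therefore gives

$$P_r(G)\ge\frac{n-1}s\sqrt{1-s^2/r^2}\;\mathcal H(G)\qquad\text{if }\mathcal H(G)\le[s].$$

So it suffices to bound the areas of the sections.

The divergence theorem for $e_r$ on $X\cap Q\cap B_r$ bounds the section of $X$ by $P(X)+2n|X|$. By (2.5) this is at most $[(1+\eta)\rho]$.

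Now let $x\in Y\cap Q\cap\partial B_r$. After discarding a set of area at most $C^n[\rho]$, the radial segment from $x$ to $\partial B_R$ lies in $Q$. If this segment misses the set in (2.4), then $\mathbf 1_A$ is nonincreasing outward along it, so the whole segment lies in $A\Delta B$. By (2.2) and (2.4), the section of $Y$ has area at most

$$C^n\big(\eta^{-n}[3\sqrt\rho]+[5\sqrt\rho]\big)\le[C\eta^{13/2}]\le[\eta^6/2].\qquad∎$$

## 3. A weighted estimate

Write $\tau=|h|$, $\sigma=\operatorname{sign}h$ and $g=\mathbf 1_Y+\frac12\mathbf 1_X$. We first express minimality in terms of weights.

**Lemma 3.1.** *Let $0\le\psi\le w$ be even Lipschitz functions on $\mathbb T$, with $\psi=0$ on $\{h=0\}$. Then*

$$\int_\Sigma\psi+\frac12\int_{\partial^*X}(w-\psi)\le\int g\big(|\nabla\psi|+(\sigma H+\vartheta)\psi\big)+\int_X\big(|\nabla w|+pw\big). \tag{3.1}$$

*Proof.* For $s>0$ let $E=\{\psi>s\}$ and $D=\{w>s\}$, so that $E\subset D$. Form two competitors. In the first give $X\cap D$ to $A$, and in the second give it to $O$. Then, in both, give $E\cap B$ to $A$ and $E\setminus B$ to $O$.

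For almost every $s$, the boundaries of $D$ and $E$ meet $\Sigma$ in null sets. All interfaces in $E$ disappear. Each piece of $\partial^*X$ in $D\setminus E$ disappears in one of the two competitors. Counting the new interfaces on $\partial^*E$ and $\partial^*D$, we find that the average of $\mathscr E'-\mathscr E$ is at most

$$-\mathcal H(\Sigma\cap E)-\tfrac12\mathcal H(\partial^*X\cap(D\setminus E))+\int_{\partial^*E}g+\mathcal H(X\cap\partial^*D).$$

The average of $\mu$ is $\int_E\sigma g-\frac12|X\cap D|$. For both competitors $|\mu|\le|Y\cap E|+|X\cap D|$. Insert these bounds in (2.6), use $\vartheta\le H/2$, and integrate in $s$ with the coarea formula. ∎

We now choose the weights. With $\alpha=\eta^{10}$, define the following functions of $\tau$:

$$k=\min\{1,n^2\tau\}^{30}\min\{1,\Lambda n\tau\}^{\alpha},\qquad\theta=\eta\min\{1,\Lambda n\tau\},$$
$$\Gamma=\Lambda n\theta,\qquad b=\max\{1-\eta\theta\Lambda n\tau,\,-\tfrac12\}.$$

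Then $b=1-\theta^2$ for $\tau\le1/(\Lambda n)$, and $b=-\frac12$ for $\tau\ge1/n$. Everywhere $b^2+\theta^2\le1$ and $\Gamma\le\eta^{10}/\ell$.

Let $\varsigma\ge0$. An even Lipschitz function $w:\mathbb T\to[0,1]$ is a *weight with error $\varsigma$* if, near $N$, it depends only on $x/|x|$ and satisfies

$$|\nabla w|^2\le(100n)^2\,w(w+\varsigma). \tag{3.2}$$

The constant $1$ is a weight with error $0$. If $d$ is the angular distance from an even set of directions and $d_0>0$, another example is given near $N$ by

$$w=\big(e^{-20nd}-e^{-20nd_0}\big)_+^2,\qquad\varsigma=e^{-40nd_0}. \tag{3.3}$$

Given a weight, set $\psi=wk(\tau)$. On $N$ we have

$$|\nabla\psi|-wk'\le C\eta\,\Gamma k\,(w+\varsigma), \tag{3.4}$$
$$(1-b)\frac{k'}k+|b'|+n(\tau+1-b)\le C\eta\,\Gamma. \tag{3.5}$$

To check this, suppose first that $\tau<1/(\Lambda n)$. Then $\alpha\le\tau k'/k\le31$ and $\Gamma=\eta\Lambda^2n^2\tau$. The left side of (3.4) is at most

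$$\frac{k^2|\nabla w|^2}{2wk'}\le\frac{Cn^2\tau}{\alpha}\,k(w+\varsigma),$$

and $1/(\alpha\eta\Lambda^2)=\eta$. For (3.5), use $\theta^2/\tau=\eta\Gamma$. If instead $\tau>1/(\Lambda n)$, then $k'=0$, $|b'|\le\eta\Gamma$ and $n=\eta^5\Gamma$, which gives both estimates.

Finally, $\vartheta\le\eta\Gamma$ for $\tau\ge\eta^n$. The remaining layer is negligible:

$$\int_{\{\tau<\eta^n\}}(1+\Gamma)k\le[\rho/8]. \tag{3.6}$$

Indeed, the integral is $\lesssim\eta^{30n}[2]=[2\rho^2]$.

**Proposition 3.2.** *Let $F=\partial Q\cap B_{R+1/n}$ and $M=\int_Y\Gamma k+|X|/\ell$. Every weight $w$ with error $\varsigma$ satisfies*

$$\int_Y\Gamma kw+\frac1\ell\int_Xw\le C\Big(\int_Fw+\varsigma M+[\rho/8]\Big). \tag{3.7}$$

*Proof.* 1. *Calibration.* Let $\nu_r$ and $\nu_t$ be the lengths of the radial and tangential parts of the unit normal to $\Sigma$. Away from $\{h=0\}$, the function $g$ jumps by $1$ across the interface between $A$ and $O$, and by $\frac12$ across $\partial^*X$. On these two kinds of interface we use, respectively,

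$$1\ge|b|\nu_r+\theta\nu_t,\qquad 1\ge\tfrac12\nu_r+\tfrac{\sqrt3}2\nu_t .$$

Since $\theta\le\eta$, it follows that

$$\int_\Sigma\psi\ge-\int_Q\sigma b\psi\,e_r\cdot Dg+\int_{Q\cap\partial^*Y}\theta\psi\nu_t+\Big(\tfrac{\sqrt3}2-\eta\Big)\int_{Q\cap\partial^*X}\psi\nu_t. \tag{3.8}$$

All traces on $\partial Q$ are taken from inside $Q$. Since $e_r\cdot\nu_Q=1/r$, the first term on the right equals

$$\int g\Big(bwk'+b'\psi+\sigma b\psi\,\frac{n-1}r\Big)-\int_{\partial Q}\frac{\sigma b\psi g}r. \tag{3.9}$$

2. *Tangential terms.* On each sphere, apply Lemma 2.4 to the superlevel sets of $w\mathbf 1_{Y\cap Q}$ and of $w\mathbf 1_{X\cap Q}$. Multiply by $\theta k$ and by $k$, respectively, and integrate in $r$. The coarea formula gives

$$\int_{Q\cap\partial^*Y}\theta\psi\nu_t\ge\int_{Y\cap\{\tau\ge\eta^n\}}\Gamma\psi-\int_Y\theta k|\nabla w|-\int_{\partial Q\cap Y}\psi\sqrt{1-r^{-2}},$$

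$$\int_{Q\cap\partial^*X}\psi\nu_t\ge\frac{1-2\eta}\ell\int_X\psi-\int_X|\nabla w|-\int_{\partial Q\cap X}\psi\sqrt{1-r^{-2}} .$$

On $N\cap\partial Q$ we have $\sqrt{1-r^{-2}}\le C\rho^{1/4}$. On $\partial Q\setminus F$ we have $\sigma b=-\frac12$. There the boundary term of (3.9) is nonnegative and dominates the two boundary terms just written. So the sum of all boundary terms is at least $-C\int_Fw$.

3. *Comparison with minimality.* Combine these bounds with (3.1). Note that

$$|H-b(n-1)/r|\le2n(\tau+1-b),\qquad|\nabla w|\le100n(w+\varsigma).$$

Using (3.4)–(3.6), and $\Gamma\le1/\ell$ on $X$, we obtain

$$(1-C\eta)\int_Y\Gamma\psi+\frac{\frac{\sqrt3}2-C\eta}\ell\int_X\psi\le\frac{\frac{17}{20}+C\eta}\ell\int_Xw+C\Big(\int_Fw+\varsigma M+[\rho/8]\Big). \tag{3.10}$$

4. *Replacing $\psi$ by $w$ on $X$.* Apply the divergence theorem to $we_r$ on $X\cap Q\cap B_r$, and then use (3.1) with $\psi=0$. For almost every $r$,

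$$\int_{X\cap Q\cap\partial B_r}w\le\int_{\partial^*X}w+2n\int_Xw\le\frac C\ell\int_X(w+\varsigma).$$

Also $\int_0^\infty(1-k)\,d\tau\le n^{-2}+\alpha/(\Lambda n)\le2\eta\ell$. Therefore

$$\int_X(w-\psi)\le C\eta\int_X(w+\varsigma).$$

Insert this in (3.10). Since $\frac{\sqrt3}2>\frac{17}{20}$ and $\eta$ is small, (3.7) follows. ∎

## 4. Proof of Theorem 1.1

The set $F$ consists of $2n$ discs of squared radius at most $\rho^2+3/n$. Proposition 3.2 with $w=1$ therefore gives

$$M\le C(\eta)n^{3/2}[\rho],\qquad|X|\le C(\eta)\sqrt n\,[\rho]\le\bar v/2. \tag{4.1}$$

**Proposition 4.1.** *Up to a null set, $X\subset U_1\cup\dots\cup U_n$.*

*Proof.* Let $\mathcal D$ be the set of directions that make an angle at least $1/5$ with every coordinate axis. Use the weight (3.3) for $\mathcal D$, with $d_0=1/10$. It vanishes on $F$, is at least $\frac12$ in the directions of $\mathcal D$, and has error $e^{-4n}$. By (3.7) and (4.1),

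$$|\{x\in X:x/|x|\in\mathcal D\}|\le[\rho/4].$$

By (2.7), the rest of $X$ lies within distance $0.22$ of $\{q_1,\dots,q_n\}$. Apply Lemma 2.3(2) to $f=\operatorname{dist}(\cdot,\{q_1,\dots,q_n\})-0.22$. ∎

**Proposition 4.2.** *$|X\cap U_i|>0$ for every $i$.*

*Proof.* Suppose that $|X\cap U_1|=0$. We show that the gap around the neck at $q_1$ is then open, and that inserting a bubble there lowers $\mathscr L$. Set

$$\rho_1^2=R^2-(1-2\ell)^2,\qquad\gamma=\omega_{n-1}\rho_1^{n-1}=(1+o(1))\,e^{2/\rho}\,\omega_{n-1}\rho^{n-1}.$$

In particular $[\rho]=o(\gamma)$.

1. *A calibration at the neck.* Let $\phi\in[0,\pi/2]$ be the angle between $x$ and the first coordinate axis. Let $e_\phi$ be the unit vector in the direction of increasing $\phi$. Use the weight (3.3) for the set $\{\phi\le(1+\eta)\rho\}$, with $d_0=\eta\rho$, and put $\psi=wk$.

The set $N\cap\{w>0\}$ lies in $U_1$, so $w=0$ on $X$. On this set,

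$$\operatorname{div}e_\phi=\frac{(n-2)\cot\phi}r\ge\frac{0.99}\ell .$$

Define

$$\beta(\tau)=\min\Big\{\frac\pi2,\ \theta+\frac{0.9}\ell(\tau-n^{-2})_+\Big\},\qquad\xi=\sigma\cos\beta\;e_r+\sin\beta\;e_\phi .$$

Then $|\xi|=1$, $\theta\le\beta\le C(\eta)\theta$ and $0\le\beta'\le0.91/\ell$. The bounded field $\psi\xi$ is locally Lipschitz off the axis, which is $\mathcal H$-null. So the divergence theorem applies:

$$\int_\Sigma\psi\ge\int_Y\operatorname{div}(\psi\xi)-\int_{\partial Q\cap Y}\psi\,\xi\cdot\nu_Q ,$$

where

$$\operatorname{div}(\psi\xi)\ge wk'\cos\beta-k|\nabla w|\sin\beta+\sigma\psi\cos\beta\,\frac{n-1}r+\frac{0.08}\ell\,\psi\sin\beta .$$

On the faces $x_1=\pm1$ we have $\xi\cdot\nu_Q=\sigma r^{-1}\cos\beta-\sin\beta\sin\phi$. This is nonpositive where $h\ge1.8\ell$, since there $\beta=\pi/2$. Hence the boundary integral is at most

$$2\omega_{n-1}\big((R+1.8\ell)^2-1\big)^{\frac{n-1}2}=(2+o(1))\,e^{1.8R/\rho}\,\omega_{n-1}\rho^{n-1}\le e^{-1/(10\rho)}\gamma .$$

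Combining with (3.1), we get

$$\frac{0.08}\ell\int_Y\psi\sin\beta\le e^{-1/(10\rho)}\gamma+\int_Y\mathcal R,$$

with

$$\mathcal R=(|\nabla\psi|-wk')+(1-\cos\beta)wk'+k|\nabla w|\sin\beta+\big(2n(\tau+1-\cos\beta)+\vartheta\big)\psi .$$

2. *The gap is open.* For $\tau\ge\eta^n$ we claim that

$$\mathcal R\le C\eta\,\ell^{-1}k(w+\varsigma)\sin\beta .$$

Note that $\Gamma\le C\eta^9\ell^{-1}\sin\beta$. For the second term of $\mathcal R$, use $\beta=\theta$ and (3.5) if $\tau<n^{-2}$. If $\tau>n^{-2}$, use $k'\le\alpha k/\tau$ and $\beta\le\tau/\ell$. The other terms are covered by (3.2), (3.4), (3.5), $\vartheta\le\eta\Gamma$ and $n=\rho/\ell$. For $\tau<\eta^n$ the same bounds hold except for $\vartheta\psi$, which is handled by (3.6).

The part of the bound containing $w$ is absorbed on the left. The part containing $\varsigma$ has integral at most $C(\eta)\varsigma M$. This is $o(\gamma)$ by (4.1), since $\varsigma=e^{-40\eta\rho n}$.

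On the set

$$Y'=Y\cap\{\phi\le(1+\eta)\rho,\ \tau\ge\ell/400\}$$

we have $w\ge\frac12$, $k\ge(\eta^9/400)^\alpha\ge\frac12$ and $\sin\beta\ge1/C$. Hence

$$|Y'|\le Ce^{-1/(10\rho)}\,\ell\gamma. \tag{4.2}$$

3. *The new bubble.* Write $x=(x_1,y)$ and $s=1-|x_1|$. Define the even set

$$Z=\Big\{|y|<\rho_1,\ \ s<2\ell+\tfrac43(\rho_1-|y|)\Big\}\subset U_1 .$$

In $\mathbb T$ it is a short cylinder with two conical caps. We compute

$$|Z|=2\gamma\ell\Big(2+\frac43+o(1)\Big),\qquad P(Z)=2\gamma\Big(2+\frac53+o(1)\Big).$$

Therefore

$$P(Z)-p|Z|=2\gamma\Big(\frac56+o(1)\Big). \tag{4.3}$$

4. *The area that $Z$ removes.* The points $y$ with $\ell/100\le\rho_1-|y|\le5\ell$ form a set of measure

$$(e^{-1/100}-e^{-5}+o(1))\gamma\ge0.98\gamma .$$

Over such a point the sphere $\partial B_R$ lies at a height $s(y)\in[\ell,2\ell]$. For each sign of $x_1$, consider the segment $|s-s(y)|<\ell/100$ over $y$. It lies in $Z\cap\{\phi\le(1+\eta)\rho\}$.

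Almost every such segment that misses $\partial^*A$ lies entirely in $A$ or entirely in $O$. One half of it is then in $Y$, and a length $\ell/200$ of it is in $Y'$. By (4.2), this happens only for a set of $y$ of measure at most $0.01\gamma$. Projecting along the first axis gives

$$\mathcal H(\Sigma\cap Z)\ge2\gamma\cdot0.97 .$$

5. *Conclusion.* Apply Lemma 2.2 to $(A\setminus Z,\ X\cup Z,\ O\setminus Z)$. By (4.1), $|X\cup Z|=|X|+|Z|\le\bar v$. Also $H\mu+\vartheta|\mu|\le n|Z|\le7\rho\gamma$. With (4.3) we obtain

$$0\le2\gamma\Big(\frac56-0.97+o(1)\Big)+7\rho\gamma<0,$$

a contradiction. ∎

We can now complete the proof of Theorem 1.1. Fix one minimizer of (2.1) and let $v=|X|$. By Proposition 4.2 and (4.1), $0<v<\bar v$.

Any minimizer of (1.2) with volumes $V,v$ is admissible in (2.1) and has no larger value of $\mathscr L$. It is therefore itself a minimizer of (2.1), and Propositions 4.1 and 4.2 apply to it. This proves (1).

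On $[0,\bar v]$, the function $t\mapsto I(V,t)-pt$ attains its minimum at the interior point $v$. By Proposition 4.2 it does not attain it at $0$. So it is not concave, which proves (2).

For the cube, divide all volumes by $2^n$. A translation of $\mathbb T$ by a vector in $\{0,1\}^n$ acts on even sets as an isometry of the cube. ∎

## 5. Proof of Theorem 1.2

It suffices to treat a sequence $\epsilon\to0$ along which

$$u^\epsilon\to u^0=a_1\mathbf 1_A+a_2\mathbf 1_X+a_3\mathbf 1_O\quad\text{in }L^1,$$

provided that $\delta_0$ depends only on $n$. We may assume that $X$ is placed as in Theorem 1.1.

The set where $u^\epsilon$ is farther than $\delta$ from all the wells has measure $O(\epsilon/\delta^2)$, which tends to $0$. So $\Omega_{a_2}^{\epsilon,\delta}$ meets every $U_i$ for small $\epsilon$. It remains to prove that

$$|u^\epsilon(x)-a_2|>\delta_0\qquad\text{whenever }\operatorname{dist}(x,q_i)=\tfrac12\text{ for some }i. \tag{5.1}$$

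In this section the constants $C$ may depend on $n$. Let $l$ be the affine function with $l(a_2)=0$ and $l(a_1)=l(a_3)=1$, and set $f=l(u^\epsilon)$.

1. *Removing the constraint.* The map $\xi\mapsto\int u^0\operatorname{div}\xi$, defined on $C_c^\infty(\Omega;\mathbb R^n)$, is onto $\mathbb R^2$. This is because $u^0$ takes three noncollinear values. Choose $\xi_1,\xi_2$ whose images form a basis.

By the inverse function theorem, the diffeomorphisms $\mathrm{id}+t_1\xi_1+t_2\xi_2$ restore the mass of any $u$ that is $L^1$-close to $u^0$. The parameter $|t|$ is bounded by a multiple of the mass defect, and the energy changes by a factor $1+O(|t|)$. Hence there is $K\ge1$ such that

$$J^\epsilon_\Omega(u^\epsilon)\le J^\epsilon_\Omega(u)+K\int_\Omega|u-u^\epsilon| \tag{5.2}$$

for small $\epsilon$ and all $u$ in a fixed $L^1$-neighborhood of $u^0$.

For $|z|\ge2$ we have $W(z)-W(2z/|z|)\ge|z|-2$. So (5.2), applied to the truncation of $u^\epsilon$, gives $|u^\epsilon|\le2$ once $K\epsilon<1$. It also bounds the Lagrange multiplier:

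$$\epsilon^2\Delta u^\epsilon=W_z(u^\epsilon)+\epsilon\lambda^\epsilon,\qquad|\lambda^\epsilon|\le K. \tag{5.3}$$

For the cube, (5.3) holds on $\mathbb T$ after even reflection. Elliptic estimates give $\epsilon|\nabla u^\epsilon|\le C$.

2. *Passing to smaller scales.* Let $D_r$ be the part of $\Omega$ within distance $r$ of a point $x$. Let $E(r)$ be the mean of $|1-f|$ on $D_r$. We claim that there are $\eta_0\in(0,\frac12)$ and $L\ge1$, depending only on $n$, such that

$$E(r)\le\eta_0\ \Longrightarrow\ E(r/2)\le\eta_0, \tag{5.4}$$

provided that $L\epsilon\le r\le1/(LK)$ and that (5.2) holds for all modifications in $D_r$ with $|u|\le2$.

Suppose no $L$ works, and rescale a sequence of counterexamples to $r=1$. The rescaled $\epsilon$ and $K$ tend to $0$. After vanishing translations, the rescaled domains agree near the unit ball with a fixed product of lines and half-lines. Comparison with a constant map, across a layer of width $\epsilon$, bounds the energy. By [2], a subsequence converges in $L^1$ to a partition.

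This partition minimizes area under perturbations compactly supported in the unit ball. Indeed, let $\tilde u^\epsilon$ be a recovery sequence for such a perturbation, with $|\tilde u^\epsilon|\le2$. Outside the perturbed region, averaging provides a spherical layer of width $\epsilon$ on which both maps have energy $O(\epsilon)$ and $\int|\tilde u^\epsilon-u^\epsilon|=o(\epsilon)$. Linear interpolation across this layer costs $o(1)$. Minimality then follows from (5.2) and lower semicontinuity.

Now repeat the proof of Lemma 2.3(2) with $p=0$, using the isoperimetric inequality of a product of lines and half-lines. If $\eta_0=\eta_0(n)$ is small, the second phase of the limit misses the ball of radius $1/2$. Thus $E(1/2)\to0$, a contradiction. This proves (5.4).

Let $x$ be as in (5.1), and fix a small $r_0<1/8$. By Theorem 1.1, $E(r_0)\to0$ uniformly in $x$. Iterating (5.4), we find $r\in[L\epsilon/2,L\epsilon]$ such that the mean of $f$ on $D_r$ is at least $\frac12$.

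3. *The pointwise bound.* We have

$$W_z(z)=\sum_jb_j(z)(z-a_j),\qquad b_j(z)=2\prod_{i\ne j}|z-a_i|^2 .$$

The sum $\sum_jb_j$ lies between two positive constants for $|z|\le2$. Since $l(a_j)\ge0$, (5.3) gives

$$\epsilon^2\Delta f\le\Big(\sum_jb_j(u^\epsilon)\Big)f+CK\epsilon\qquad\text{on }\mathbb T .$$

Evaluating at a minimum point shows that $f\ge-CK\epsilon$. So, for a suitable $C$, the function $\tilde f=f+CK\epsilon$ is nonnegative and satisfies $\epsilon^2\Delta\tilde f\le C\tilde f$.

Since $r\le L\epsilon$, the mean value inequality bounds the mean of $\tilde f$ on $D_r$ by $C\tilde f(x)$. By Step 2, $f(x)\ge1/C$ for small $\epsilon$. As $l(a_2)=0$, this proves (5.1). ∎

## 6. Appendix

Here we prove Proposition 2.1. For $G\subset\mathbb T$ set

$$\kappa_i(G)=\operatorname*{ess\,inf}_t\,\mathcal H(G\cap\{x_i=t\}).$$

The first lemma contains Proposition 2.1(1). It adapts to the torus Gromov's proof of the isoperimetric inequality by the Knothe map [10].

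**Lemma 6.1.** *For large $n$, if $0<|G|\le[2]$, then for each $i$*

$$P(G)\ge(1-e^{-c_0n})\Phi(|G|)+\tfrac12\kappa_i(G).$$

*Proof.* 1. For numbers $f\ge a>0$ and $q>0$ we have

$$f-a-q-q\log\frac fq\ \ge\ \frac{aq}f-3\min\{a,\sqrt{aq}\}. \tag{6.1}$$

By homogeneity take $a=1$, and move $q/f$ to the left side. If $q\le1$, then $f-1\ge q\log f$, so the left side is at least $-q(2-\log q)\ge-2\sqrt q$. If $q\ge1$, put $z=q/f\le q$. The left side is then

$$q\big(z^{-1}-1+\log z\big)-1-z\ge z\log z-2z\ge-e .$$

2. Let $|G|=[r]$, and take $i=1$ without loss of generality. Let $u$ be a smooth positive probability density on $\mathbb T$. Let $f_j$ be its conditional density of $x_j$ given $x_1,\dots,x_{j-1}$.

We define $T_1,\dots,T_n$ successively. Let $g_j$ be the conditional density of the $j$-th coordinate of a uniform point of $B_1$, given that the previous coordinates are $T_1,\dots,T_{j-1}$. Cut the $x_j$-circle at the first minimum point of $f_j$. Let $T_j$ be the increasing map that sends $f_j$ to $g_j$. Then $T=(T_1,\dots,T_n)$ is a Borel map that sends $u$ to the uniform measure on $B_1$.

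Write $\mathbb E$ for expectation under $u$, and regard $f_j$ as a function of $T_j$. Since $|T|\le1$, integration by parts in $x_j$ alone gives

$$\int|\nabla u|\ge-\sum_j\int T_j\,\partial_ju=\sum_j\mathbb E\int(f_j-\min f_j)\,dT_j .$$

3. Apply (6.1) with $f=f_j$, $a=\min f_j$ and $q=g_j/r$. We have $\int q\,dT_j=1/r$. The circle has length $2$, so $\int(q/f)\,dT_j=2/r\ge1$.

Let $\pi_j$ be the mass of $g_j$ on $\{|T_j|>1/24\}$. Then

$$3\int\min\{a,\sqrt{aq}\}\,dT_j\le\frac a4+3\sqrt{\frac{2a\pi_j}r}\le\frac a2+\frac{18\pi_j}r .$$

Concentration on the ball gives $\mathbb E\pi_j\le2e^{-n/1152}$. Also $\prod_j(rf_j/g_j)=[r]u$. Summing over $j$,

$$\int|\nabla u|\ge\frac nr\big(1-36e^{-n/1152}\big)+\frac1r\int u\log([r]u)+\frac12\min f_1 .$$

Take for $u$ the heat regularizations of $\mathbf 1_G/|G|$. They satisfy $\int|\nabla u|\le P(G)/|G|$ and $\min f_1\ge\kappa_1(G)/|G|$, and the logarithmic term tends to $0$. ∎

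**Lemma 6.2.** *Fix $c>0$ and let $n$ be large. Let $G\subset\mathbb R^n$ be bounded, with $|G|=V$ and Euclidean perimeter at most $\Phi(V)+D$, where $[5\rho]\le D\le e^{-cn}V$. Then a translate of $G$ satisfies*

$$|G\setminus Q_{1-5\rho^2}|\le2n^4D .$$

*Proof.* Let $\varphi(b)=|B_1\cap\{x_1>b\}|/\omega_n$, so that

$$|\varphi'(b)|=\frac{\omega_{n-1}}{\omega_n}(1-b^2)^{\frac{n-1}2}.$$

Define $b_*\in(0,1)$ by $V|\varphi'(b_*)|=n^3D$. Since $D\ge[5\rho]$, we have $1-b_*^2\ge16\rho^2$, and so $Rb_*\le1-7\rho^2$.

Let $m(t)=|G\cap\{x_1>t\}|=V\varphi(b(t))$, and let $a=-m'=V|\varphi'(b)|b'$ be the area of the section. We use Wulff's inequality [12]: for a convex body $K$ with support function $h_K$,

$$\int_{\partial^*E}h_K(\nu_E)\ge n|K|^{1/n}|E|^{1-1/n}.$$

Suppose that $0\le b(t)\le b_*$, and let $s=n^{-2}$. Apply the inequality to $G\cap\{x_1>t\}$ with $K=B_1\cap\{x_1>b-s\}$. Apply it also to $G\cap\{x_1<t\}$ with $K=B_1\cap\{x_1<b\}$. Adding the results gives, for almost every such $t$,

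$$D+sa\ge\frac{nm}R\Big(\Big(\frac{\varphi(b-s)}{\varphi(b)}\Big)^{1/n}-1\Big)\ge\frac mR\log\frac{\varphi(b-s)}{\varphi(b)}=(1-o(1))\frac{sV|\varphi'(b)|}R .$$

The last step holds because the logarithmic derivatives of $\varphi$ and $|\varphi'|$ are bounded by $Cn/\rho^2$ on $[-s,b_*]$.

Since $D/s\le V|\varphi'(b)|/n$, we obtain $b'\ge(1-o(1))/R$. By reflection, the same holds where $-b_*\le b\le0$. Hence the interval $\{t:|b(t)|\le b_*\}$ has length at most $2(1-5\rho^2)$. The part of $G$ outside the corresponding slab has volume $2V\varphi(b_*)\le2n^3D$. Repeat the argument for each coordinate. ∎

*Proof of Proposition 2.1(2).* 1. Let $\kappa=\sum_i\kappa_i(A)$ and $D=[5\rho]+2\kappa$. By Lemma 6.1, $D\le e^{-cn}V$ for an absolute $c>0$.

Cut $\mathbb T$ along one coordinate hyperplane in each direction, choosing sections of $A$ of nearly least area. This turns $A$ into a bounded set $G\subset\mathbb R^n$ of perimeter at most $\Phi(V)+D$. By Lemma 6.2, after a translation, the function $m(t)=|A\setminus Q_t|$ satisfies

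$$m(1-5\rho^2)\le2n^4D .$$

2. For $1-5\rho^2<t<1$, apply the Euclidean isoperimetric inequality to $A\cap Q_t$ and Lemma 6.1 to $A\setminus Q_t$. Since $m\le e^{-cn/2}V$, for almost every $t$ we get

$$\Phi(V)+[2\rho]+2|m'|\ge\frac{n(V-m)}R+(1-o(1))\Phi(m)\ge\Phi(V)+c_1nm,$$

with $c_1>0$ absolute. Integration gives

$$m(1-\rho^2)\le2n^4e^{-2c_1\rho^2n}D+[2\rho].$$

On the other hand $\kappa\le n\,m(1-\rho^2)/(2\rho^2)$. Thus $\kappa=o(D)$, and so $D\le2[5\rho]$.

3. We use the quantitative isoperimetric inequality of Figalli, Maggi and Pratelli [6, Theorem 1.1], whose constant is polynomial in $n$. For $|G|=V$ it states that

$$\min_z|G\,\Delta\,(z+B_R)|\le Cn^9\,V\sqrt{P(G)/\Phi(V)-1}.$$

Projecting to $\mathbb T$, we find $z$ with

$$|A\Delta(z+B)|\lesssim\sqrt{VD}\le[\tfrac52\sqrt\rho].$$

This proves the first assertion.

If $A$ is even, then $\int_A\sin\pi x_i=0$. On the other hand

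$$\int_{z+B}\sin\pi x_i=\sin\pi z_i\int_B\cos\pi x_i,\qquad\int_B\cos\pi x_i\ge V/2 .$$

Hence $\operatorname{dist}(z,\mathbb Z^n)\lesssim[\frac52\sqrt\rho]/V$. Replacing $z$ by the nearest lattice point changes $z+B$ by a volume $\lesssim[\frac52\sqrt\rho]$. This proves the second assertion. ∎
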